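\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ku}{k(\!(u)\!)}

\title[The extent of the pathologies of R-equivalence]{The extent of the pathologies of R-equivalence on linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a function field $k$ of characteristic $p>0$, we realize every finite $p$-group as $G(k)/R$ with $G$ smooth, connected and unipotent. When $k$ is global, we determine all finite groups of the form $G(k)/R$ with $G$ smooth, connected and affine. Over an arbitrary infinite field $k$, we prove that $G(k)/R\to G(\ku)/R$ is injective for every such $G$, and that it is bijective if and only if $G$ is separably unirational.
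\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. By a \emph{linear $k$-group} we mean a smooth connected affine $k$-group scheme $G$. For a field extension $K/k$, let $RG(K)$ be the set of values $\gamma(1)$, where $\gamma\in G(K(v))$ is defined at $v=0,1$ and $\gamma(0)=e$. This is a normal subgroup of $G(K)$. Its cosets are Manin's $R$-equivalence classes, and the quotient is written $G(K)/R$. This construction is compatible with products and with Weil restriction along finite field extensions.

\begin{question}\label{q1}
Given $k$, which groups are of the form $G(k)/R$ for a linear $k$-group $G$?
\end{question}

Voskresenski\u{\i} asked whether only commutative groups occur. The results closest to ours are the following.
\begin{itemize}
\item For tori, $G(k)/R$ was computed by Colliot-Th\'el\`ene and Sansuc \cite{CTS77}. Commutativity is also known for several families of classical groups, which are listed in the introduction of \cite{Sca21}.
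\item Scavia \cite[Th\'eor\`eme 1.3]{Sca21} found a counterexample. Over $k=k_0(t)$ of characteristic $p>0$, he constructed a two-dimensional unipotent group $G$ with $G(k)=1$ and $G(K)/R=G(K)$ for all separable $K/k$, such that $G(F)/R$ is non-commutative for some finite separable $F/k$. The groups obtained in this way are nilpotent of class $2$.
\end{itemize}

The second problem treated in \cite{Sca21} concerns Laurent series.

\begin{question}\label{q2}
For which linear $k$-groups $G$ is the natural homomorphism $\iota_G\colon G(k)/R\to G(\ku)/R$ an isomorphism?
\end{question}

Reductive groups have this property, by Gille \cite[Corollaire 0.3]{Gil04} in characteristic $\neq2$ and by Gille and Stavrova \cite{GS21} in general; see also \cite[Theorem 2.4]{Ces26}. For Scavia's group, which is not unirational, $\iota_G$ is not surjective.

We answer Question \ref{q1} for finite groups over global function fields, and Question \ref{q2} over all infinite fields. Say that $G$ \emph{has no rational curves} if $G(K(v))=G(K)$ for every separable extension $K/k$. In that case $G(K)/R=G(K)$ for all such $K$.

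\begin{thm}\label{thmA}
Let $k$ be an imperfect field of characteristic $p$.
\begin{enumerate}
\item Every finite $p$-group embeds in $G(k)/R$ for some unipotent linear $k$-group $G$ without rational curves. There is also such a $G$ of dimension $2$ for which $G(k)/R$ is non-commutative.
\item Suppose that $k$ is finitely generated and transcendental over some subfield $k_0$. Then every finite $p$-group is isomorphic to $G(k)/R$ for some unipotent linear $k$-group $G$ without rational curves.
\item Suppose that $k$ is a global field. A finite group is isomorphic to $G(k)/R$ for some linear $k$-group $G$ if and only if it is the direct product of a $p$-group and a commutative group.
\end{enumerate}
\end{thm}

Thus, over each imperfect field, the derived length of $G(k)/R$ is unbounded. The dimension in (1) is minimal, since one-dimensional linear groups are commutative. Imperfection is needed, since unipotent linear groups over a perfect field are affine spaces. We do not settle Voskresenski\u{\i}'s question for reductive groups.

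Recall that $G$ is \emph{separably unirational} if it receives a smooth $k$-morphism from a non-empty open subset of an affine space.

\begin{thm}\label{thmB}
Let $k$ be an infinite field and $G$ a linear $k$-group. Then $\iota_G$ is injective, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\iota_G$ is an isomorphism;
\item[(b)] $G$ is separably unirational over $k$;
\item[(c)] $G(K)/R=1$ for every separably closed field $K\supset k$.
\end{enumerate}
When they fail, the image of $\iota_G$ has infinite index. Over every imperfect field, they fail for some unirational commutative pseudo-reductive group.
\end{thm}

Split reductive groups are rational, so every reductive group satisfies (c). This recovers the theorem of Gille and Stavrova on $\iota_G$ for infinite $k$.

\medskip

Here is the idea of the proofs. Scavia's group is built from a single bi-additive pairing between one-dimensional groups. For Theorem \ref{thmA} we use instead a sequence of groups $W_d$ without rational curves, with associative products $W_d\times W_{d'}\to W_{d+d'}$. Triangular matrices with entries in the $W_d$ then cover every unipotent linear group, and their rational points can be computed.

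For Theorem \ref{thmB}, we show that any pole of a map from a smooth curve to $G$ is reproduced by a map from $\P^1_k$. The input is the Grothendieck--Serre theorem of Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS25}. If $G$ is not separably unirational, it follows that a non-zero quotient of the Maurer--Cartan form never acquires poles. This quotient separates $R$-equivalence classes.

\section{Separable unirationality and specialization}\label{sec-sep}

In this section $k$ is infinite and $G$ is a linear $k$-group with Lie algebra $\mf g$. We write $\mc DG$ for the derived group and $G_t$ for the subgroup generated by the $k$-tori. The group $G_t$ is smooth, connected and normal, and $G/G_t$ is unipotent \cite[Proposition A.2.11]{CGP15}.

Let $\mf r\subset\mf g$ be the set of tangent vectors $\gamma'(0)$, where $\gamma\in G(k(v))$ is defined at $0$ and $\gamma(0)=e$.

\begin{lemma}\label{tangent}
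\begin{enumerate}
\item The set $\mf r$ is a subspace, and $\gamma^{-1}d\gamma\in\mf r\otimes_k\Omega_{k(v)/k}$ for all $\gamma\in G(k(v))$.
\item The group $G$ is separably unirational if and only if $\mf r=\mf g$.
\item If $\mf r\neq\mf g$, then $\mf r$ lies in a proper subrepresentation $\mf n$ of the adjoint representation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplying curves and rescaling $v$ shows that $\mf r$ is a subspace. Write $\gamma^{-1}d\gamma=\xi(v)\,dv$. If $\gamma$ is defined at $a\in k$, then $\xi(a)$ is the tangent vector of $\gamma(a)^{-1}\gamma(a+v)$ at $0$. So $\xi$ modulo $\mf r$ has infinitely many zeros, and vanishes.

(2) If $\gamma_1'(0),\dots,\gamma_n'(0)$ is a basis of $\mf g$, the map $\gamma_1(v_1)\cdots\gamma_n(v_n)$ is \'etale at the origin. Conversely, translate a smooth parametrization of $G$ so that it sends a $k$-point to $e$, and restrict it to the lines through that point.

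(3) Let $H$ be the Zariski closure of $RG(k)$. It is a smooth subgroup containing every rational curve $\gamma$ with $\gamma(0)=e$. Hence it is connected and $\mf r\subset\on{Lie}H$. If $H=G$, then $G(k)$ is dense; as it preserves $\mf r$, we take $\mf n=\mf r$.

Suppose $H\neq G$. Tori are unirational, so $G_t\subset H$. A proper subgroup of a nilpotent group does not surject onto the abelianization. Applying this to $(G/G_t)(\bar k)$, we see that the smooth normal subgroup $H\cdot\mc DG$ is proper. We take its Lie algebra for $\mf n$.
\end{proof}

We will use the following case of \cite[Theorem 1.1.1]{BCS25}: \emph{a generically trivial torsor under a smooth $k$-group, over a local ring of a smooth $k$-variety, is trivial.} The residue field is allowed to be inseparable over $k$, and this is essential here.

\begin{lemma}\label{factor}
Let $Z$ be a smooth integral $k$-curve, $z\in Z$ a closed point and $g\in G(k(Z))$. Then $g=\gamma h$, where $h\in G(\mc O_{Z,z})$ and $\gamma\in G(k(v))$ for some $v\in k(Z)$ transcendental over $k$.
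\end{lemma}

\begin{proof}
Put $B=\mc O_{Z,z}/\mf m_z^2$. Since $Z$ is smooth, $B\otimes_k\bar k$ is a product of algebras $\bar k[\epsilon]/(\epsilon^m)$, so it is generated by one element. Generating the algebra is an open condition and $k$ is infinite, so $B$ too has a generator. Lift it to $v\in\mc O_{Z,z}$, and let $x=v(z)\in\A^1_k$. The map $\mc O_{\A^1,x}\to B$ is onto. Hence $v$ is non-constant and \'etale at $z$, and $k(x)=k(z)$.

Shrink $Z$ so that $v\colon Z\to\A^1_k$ is \'etale, $v^{-1}(x)=\{z\}$ and $g$ is regular on $Z\setminus\{z\}$. Then $Z$ and $\A^1_k\setminus\{x\}$ form an elementary Nisnevich cover. By gluing we get a $G$-torsor over $\A^1_k$, with a section $s_0$ over $\A^1_k\setminus\{x\}$ and a section $s_1$ over $Z$, such that $s_1=s_0g$. By the theorem just quoted it has a section $s$ over $\mc O_{\A^1,x}$. Define $\gamma$ and $h$ by $s=s_0\gamma$ and $s_1=sh$.
\end{proof}

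\begin{prop}\label{forms}
Let $\mf n\subset\mf g$ be a subrepresentation containing $\mf r$. Let $\omega$ be the left-invariant Maurer--Cartan form of $G$, reduced modulo $\mf n$.
\begin{enumerate}
\item For every smooth integral $k$-variety $X$ and every $g\in G(k(X))$, the $\mf g/\mf n$-valued form $g^*\omega$ is regular on $X$.
\item For every separable extension $K/k$, the map
\[G(K)\to(\mf g/\mf n)\otimes_k\Omega_{K/k},\qquad g\mapsto g^*\omega,\]
is constant on $R$-equivalence classes.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose first that $X$ is a curve. At a closed point $z$, write $g=\gamma h$ as in Lemma \ref{factor}. By Lemma \ref{tangent}(1),
\[g^*\omega=\on{Ad}(h)^{-1}\gamma^*\omega+h^*\omega=h^*\omega,\]
which is regular at $z$.

In general, suppose that $g^*\omega$ has a pole along a prime divisor $\Delta$. Shrinking $X$ around the generic point of $\Delta$, we may assume that $g$ is regular off $\Delta$ and that there is an \'etale map $(x_1,\dots,x_n)\colon X\to\A^n_k$. The image of $\Delta$ lies in a hypersurface. After a general linear change of coordinates, this hypersurface is finite over each coordinate hyperplane.

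Write $g^*\omega=\sum a_i\,dx_i$. After renumbering, some coordinate $a$ of the vector $a_1$ has a pole along $\Delta$. Shrinking again, we may assume that $1/a$ is regular on $X$ and vanishes on $\Delta$. The map $\rho=(x_2,\dots,x_n)$ is smooth, and $\rho|_\Delta$ is quasi-finite, hence dominant. So $\rho(\Delta)$ contains a $k$-point. Let $Z$ be a connected component of the fibre over it which meets $\Delta$. Then $Z$ is a smooth $k$-curve not contained in $\Delta$, and $dx_1$ generates $\Omega_{Z/k}$. The form $(g|_Z)^*\omega=a_1|_Z\,dx_1$ therefore has a pole, contradicting the case of curves.

(2) Let $\gamma\in G(K(v))$ be defined at $0$ and $1$. We may assume that $K/k$ is finitely generated, so that $K=k(Y)$ with $Y$ smooth. By (1), $\gamma^*\omega$ is regular on $Y\times\P^1$, so it is pulled back from $Y$. Its restrictions to $Y\times\{0\}$ and $Y\times\{1\}$ are thus equal.
\end{proof}

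The next two lemmas will give the injectivity of $\iota_G$.

\begin{lemma}\label{reduce}
There exist a linear $k$-group $G_0$ containing neither $\Ga$ nor $\Gm$, and group isomorphisms $G(K)/R\simeq G_0(K)/R$, functorial in the extension $K/k$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim G$. Let $B$ be a normal subgroup of $G$ which is a split torus or a split unipotent group. Then $B(K)/R=1$, and $B$-torsors over semilocal rings are trivial. So points and rational curves lift from $G/B$ to $G$, and $G(K)/R\simeq(G/B)(K)/R$.

Now let $\lambda\colon\Gm\to G$ be non-trivial, with centralizer $Z$. There are split unipotent subgroups $U^\pm$, normalized by $Z$, such that multiplication identifies $U^-\times Z\times U^+$ with an open subset $\Omega\subset G$ \cite[Propositions 2.1.8 and 2.1.10]{CGP15}. We claim that $Z(K)/R\to G(K)/R$ is bijective. It is injective because a rational curve joining two points of $Z$ can be composed with the projection $\Omega\to Z$. For surjectivity, let $N$ be the algebraic group generated by $U^\pm$, so that $G=ZN$. The subgroup generated by $U^\pm(K)$ is dense in $N_K$ and lies in $RG(K)$. For $g\in G(K)$ the open subset $gN_K\cap\Omega_K$ of $gN_K$ is non-empty. Hence $g$ is $R$-equivalent to a point of $\Omega(K)$, and then to a point of $Z(K)$. We may therefore replace $G$ by $Z/\lambda(\Gm)$.

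If neither step lowers the dimension, $G$ contains no $\Gm$ and no non-trivial split unipotent normal subgroup. It then contains no $\Ga$, by \cite[Theorem C.3.8]{CGP15}.
\end{proof}

A theorem of Gabber, proved in \cite{FG21}, states that $H(F(\!(u)\!))=H(F[[u]])$ whenever $H$ is an affine algebraic group over a field $F$ containing neither $\Ga$ nor $\Gm$. We combine it with the usual blow-up argument for specializing $R$-equivalence; compare \cite{Kol04} and \cite{Gil04}.

\begin{lemma}\label{special}
Suppose that $G$ contains neither $\Ga$ nor $\Gm$. Then the reduction map $G(\ku)=G(k[[u]])\to G(k)$ respects $R$-equivalence.
\end{lemma}

\begin{proof}
The group $G_{k(w)}$, where $w$ is a variable, also contains neither $\Ga$ nor $\Gm$, since such a subgroup could be specialized at a general $w\in k$.

Let $\gamma\in G(\ku(v))$ be defined at $0$ and $1$, and embed $G$ as an open subset of a projective $k$-variety $\overline G$. After finitely many blow-ups of closed points $\mc X\to\P^1_{k[[u]]}$, the map $\gamma$ extends to a $k$-morphism $\bar\gamma\colon\mc X\to\overline G$.

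Any two $k$-points of the closed fibre of $\mc X$ are joined by a chain of components isomorphic to $\P^1_k$, in which consecutive members meet at a $k$-point. Indeed, this holds for $\P^1_{k[[u]]}$. Blowing up a non-rational point does not change the set of $k$-points. Blowing up a $k$-point adds a copy of $\P^1_k$, which meets the strict transform of each $\P^1_k$ through that point at a $k$-point.

Let $E\simeq\P^1_k$ be one of these components. The completed local ring of $\mc X$ at the generic point of $E$ is $k$-isomorphic to $k(w)[[\varpi]]$. By Gabber's theorem over $k(w)$, $\bar\gamma$ sends this generic point into $G$. By the same theorem over $k$, it sends all of $E(k)$ into $G(k)$, and hence into one $R$-equivalence class. So all $k$-points of the closed fibre have $R$-equivalent images. The reductions of $\gamma(0)$ and $\gamma(1)$ are among these images.
\end{proof}

\section{The examples}\label{sec-ex}

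Throughout this section $k$ is imperfect of characteristic $p$, and $t\in k\setminus k^p$. We denote by $U_n$ the group of upper unitriangular $n\times n$ matrices. Our main construction is the following.

\begin{prop}\label{cover}
Let $H\subset U_n$ be a smooth connected $k$-subgroup, let $Q\geq2n$ be a power of $p$, and put $\F=\{x\in k: x^Q=x\}$. There exist a unipotent linear $k$-group $G$ without rational curves, a smooth surjective homomorphism $G\to H$, and a subgroup $\Gamma\subset G(k)$ mapping isomorphically onto $H(k)\cap U_n(\F)$.

If $k$ is finite and separable over a rational function field $k_0(t)$ and $Q$ is large enough, then $G(k)=\Gamma$.
\end{prop}

Let $Q$ be a power of $p$. For a $k$-algebra $A$, consider the two ring homomorphisms $A[T]\to A$ which send $\sum a_iT^i$ to $a_0$ and to $\sum t^ia_i^Q$. The polynomials of degree at most $d$ on which they agree are the $A$-points of the $k$-group
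\[W_d=\{a_0=a_0^Q+ta_1^Q+\dots+t^da_d^Q\}\subset\Ga^{d+1}.\]
The equalizer of two ring homomorphisms is a subring, so
\begin{equation}\label{ring}
W_d(A)\cdot W_{d'}(A)\subset W_{d+d'}(A).
\end{equation}
The group $W_1$ is of the type introduced by Rosenlicht. Its points over $k_0(t)$ are found in \cite[Lemme 3.2]{Sca21}, following Tits, by differentiating with respect to $t$. We do the same with higher derivations.

\begin{lemma}\label{points}
\begin{enumerate}
\item If $Q>d+1$, then $W_d(K(v))=W_d(K)$ for every separable $K/k$.
\item If $k$ is finite and separable over a rational function field $k_0(t)$, and $Q$ is large enough in terms of $k/k_0(t)$ and $d$, then $W_d(k)$ consists of the constant polynomials $a_0$ with $a_0^Q=a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(F,F_0)=(K(v),K)$ in case (1), and $(F,F_0)=(k,k_0)$ in case (2). There is a ring homomorphism
\[\theta=\sum_{j=0}^dD_j\epsilon^j\colon F\to F[\epsilon]/(\epsilon^{d+1})\]
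with $D_0=\on{id}$, $\theta(t)=t+\epsilon$ and $D_j(F_0)\subset F_0$. In case (1) it exists on $K$, because $t\notin K^p$ makes $K/\F_p(t)$ separable, hence formally smooth; we extend it by $\theta(v)=v$. In case (2) we take the identity on $k_0$ and use that $k/k_0(t)$ is \'etale.

Cover the regular projective curve of $F/F_0$ by finitely many affine open sets, and choose finitely many generators $x_l$ for their $F_0$-algebras. Let $m\geq0$ bound the orders of the poles of all $D_jx_l$ with $j\geq1$. In case (1) we use the generators $v^{\pm1}$ and take $m=0$. Let $w$ be a normalized valuation of $F/F_0$, with ring $\mc O_w$ and uniformizer $\varpi$. Then $\theta(\mc O_w)\subset\mc O_w[\varpi^{-m}\epsilon]$. Hence $\theta(x)/x$ is a unit of $\mc O_w[\varpi^{-m-1}\epsilon]$ for $x=\varpi$ and for $x\in\mc O_w^\times$, and therefore for all $x\in F^\times$. This gives
\begin{equation}\label{estimate}
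w(D_jx)\geq w(x)-(m+1)j.
\end{equation}

Let $Q>d$ and $(a_i)\in W_d(F)$. Since $\theta$ fixes $Q$-th powers,
\[\sum_jD_j(a_0)\epsilon^j=\sum_i(t+\epsilon)^ia_i^Q.\]
Both sides have degree at most $d$ in $\epsilon$, so this is an identity of polynomials. Expanding in powers of $t+\epsilon$, we get
\[a_i^Q=\sum_{j=i}^d\binom ji(-t)^{j-i}D_j(a_0).\]
In particular all $a_i$ vanish if $a_0$ does; assume $a_0\neq0$. By \eqref{estimate} there is a constant $c\geq d$, independent of $w$, $Q$ and $(a_i)$, such that
\[Q\,w(a_i)\geq w(a_0)-c.\]
In case (1) we can take $c=d$, since $m=0$ and $w(t)=0$.

Suppose $Q>c+1$. For $i=0$ the inequality gives $w(a_0)>-1$, that is, $w(a_0)\geq0$. It then gives $w(a_i)\geq0$ for all $i$. So the $a_i$ are algebraic over $F_0$, which proves (1). In case (2), $t$ is transcendental over $k_0(a_0,\dots,a_d)$. The equation of $W_d$ then forces $a_1=\dots=a_d=0$ and $a_0^Q=a_0$.
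\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Let $\mc G(A)\subset U_n(A[T])$ be the set of matrices $(f_{ij})$ with $f_{ij}\in W_{2(j-i)}(A)$ for $i<j$. By \eqref{ring} and the formula $(1+N)^{-1}=\sum_r(-N)^r$, it is a subgroup. We obtain a $k$-group $\mc G$ with underlying scheme $\prod_{i<j}W_{2(j-i)}$. It is unipotent, because the filtration by distance from the diagonal has products of groups $W_d$ as successive quotients. Evaluation at $T=1$ defines a homomorphism $\pi\colon\mc G\to U_n$.

Over $\bar k$, put $\tau=t^{1/Q}$. The equation of $W_d$ becomes $f(0)=f(\tau)^Q$. For $d\geq2$, the linear forms $f(0)$, $f(1)$, $f(\tau)$ on polynomials of degree at most $d$ are independent. So $(W_d)_{\bar k}$ is an affine space having $f(1)$ among its coordinates. It follows that $\pi_{\bar k}$ is a coordinate projection between affine spaces.

Thus $G=\pi^{-1}(H)$ is a unipotent linear $k$-group, and $G\to H$ is smooth and surjective. All entries lie in $W_{2n-2}$, so $G$ has no rational curves by Lemma \ref{points}(1). The matrices in $G(k)$ with entries independent of $T$ form the group $\Gamma=H(k)\cap U_n(\F)$. The last assertion is Lemma \ref{points}(2).
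\end{proof}

For the two-dimensional example we start from Gabber's pairing, recalled in \cite[Remarque 3.3]{Sca21}. We choose its parameter so as to create rational points, and we pull it back to a subgroup of a product. The second step lets us treat $p=2$ together with the other primes.

\begin{prop}\label{dimtwo}
There is a unipotent linear $k$-group $G$ of dimension $2$, without rational curves, such that $G(k)$ is non-commutative.
\end{prop}

\begin{proof}
Let $q>2$ be a power of $p$. Put $Q=q^2$ and $a=t-t^Q$, so that $a\notin k^p$. Consider
\[V=\{x=x^Q+ay^Q\},\qquad V'=\{X+X^q+aY^q=0\}.\]
The group $V$ is $W_1$, formed with $(a,Q)$ in place of $(t,Q)$. Multiplying both coordinates by a root of $\zeta^{q-1}=-1$ identifies $V'$, over a separable extension, with the group $W_1$ formed with $(a,q)$. Both are forms of $\Ga$ and, by Lemma \ref{points}(1), have no rational curves. The bi-additive map
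\[h((x,y),(x',y'))=(xx'^q-x^qx',\ xy'^q-x'y^q)=(X,Y)\]
sends $V\times V$ to $V'$, since
\[X+X^q=x'^q(x-x^Q)-x^q(x'-x'^Q)=-aY^q.\]

Let $C\subset V\times V$ be the subgroup $y_1=x_2-ty_2$. Choose $\rho\in\bar k$ with $\rho^{Q^2}=t$, and put $\alpha=\rho^Q-t$, so that $\alpha^Q=a$. The function $w=x+\alpha y$ identifies $V_{\bar k}$ with $\Ga$, the inverse being $x=w^Q$, $\alpha y=w-w^Q$. The equation of $C$ becomes $w_1-w_1^Q=\rho^Qw_2^Q-tw_2$. With $w_3=w_1+\rho w_2$, it reads
\[w_3-w_3^Q=(\rho-t)w_2.\]
As $t$ is transcendental over $\F_p$, we have $\rho\neq t$. So $C$ is a form of $\Ga$.

Define a bi-additive map $b\colon C\times C\to V'$ by $b((v_1,v_2),(v_1',v_2'))=h(v_1,v_2')$. Let $G$ be the scheme $V'\times C$ with the group law
\[(z,c)(z',c')=(z+z'+b(c,c'),\ c+c').\]
It is a two-dimensional unipotent linear group without rational curves. The points $c=((1,0),(0,0))$ and $c'=((0,0),(t,1))$ lie in $C(k)$. We have $b(c,c')=(t^q-t,1)$ and $b(c',c)=0$, so $(0,c)$ and $(0,c')$ do not commute.
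\end{proof}

The last example shows that the word ``separably'' cannot be removed from Theorem \ref{thmB}.

\begin{prop}\label{insep}
There is a commutative pseudo-reductive $k$-group which is unirational but not separably unirational.
\end{prop}

\begin{proof}
Let $k'=k(\tau)$ with $\tau^p=t$, and $C=R_{k'/k}(\Gm)$. Let $\partial$ be the $k$-derivation of $k'$ with $\partial\tau=1$. Let $\ell\colon k'\to k$ be the coefficient of $1$ in the basis $1,\tau,\dots,\tau^{p-1}$. We extend both $A$-linearly to $A\otimes_kk'$ for every $k$-algebra $A$. Then $\chi(f)=\ell(\partial f/f)$ is a homomorphism $C\to\Ga$, whose differential $\ell\partial$ is non-zero. Hence
\[G=\Bigl\{\chi(f_1)+t\chi(f_2)=\sum_{i=0}^{p-1}t^iz_i^p\Bigr\}\subset C^2\times\Ga^p\]
is smooth. It surjects onto $C^2$. The kernel $\{\sum t^iz_i^p=0\}$ is connected and has no non-zero point over the separable closure $k_s$. So $G$ is connected and $G(k_s)$ embeds in $C^2(k_s)$. In particular $G(k_s)$ has no $p$-torsion, and $G$ is pseudo-reductive.

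To prove unirationality we may assume that $k=\F_p(t)$. Take variables $y_{ij}$ with $i=1,2$ and $0\leq j<p^2$, and put $f_i=\sum_jy_{ij}^p\tau^j$. Let $B$ be the localization of $k[y_{ij}]$ at $f_1^pf_2^p$. The set $B_0=\sum_{i<p}t^iB^p$ is a $k$-subalgebra. An element $b\in B_0$ which is a unit of $B$ is a unit of $B_0$, as $b^{-1}=b^{p-1}(b^{-1})^p$. Thus $f_i\in C(B_0)$, and $\chi(f_1)+t\chi(f_2)\in B_0$. This means that $(f_1,f_2)$ lifts to a morphism $\on{Spec}B\to G$. The $\tau^j$ with $j<p^2$ form a basis of $k_s(\tau)$ over $k_s^p$, so $\on{Spec}B\to C^2$ is surjective on $k_s$-points. The same then holds for $\on{Spec}B\to G$, and $G$ is unirational.

Return to an arbitrary $k$, and let $(f_1,f_2,z)\in G(k(v))$. Write $f_i$ as a constant times $\prod_\pi\pi^{n_{i,\pi}}$, where the $\pi\in k'[v]$ are monic and irreducible. The derivations $\partial$ and $d/dv$ commute, so
\[\frac{d}{dv}\chi(f_i)=\sum_\pi n_{i,\pi}r_\pi,\qquad r_\pi=\ell\partial\Bigl(\frac1\pi\frac{d\pi}{dv}\Bigr).\]
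Each $r_\pi$ is a proper fraction with denominator $\pi^p\in k[v]$, and these denominators are pairwise coprime. Differentiating the equation of $G$ therefore gives $(n_{1,\pi}+tn_{2,\pi})r_\pi=0$ for every $\pi$. As $t\notin\F_p$, we get $n_{1,\pi}r_\pi=0$, so $\chi(f_1)$ has derivative zero. Thus the differential of $\chi\circ\on{pr}_1$ vanishes on $\mf r$. It does not vanish on $\mf g$, which is defined by $d\chi(X_1)+t\,d\chi(X_2)=0$. We conclude by Lemma \ref{tangent}(2).
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Let $P$ be a finite $p$-group, and embed it in some $U_m(\F_p)$. Part (1) follows from Proposition \ref{cover}, applied to $H=U_m$, and from Proposition \ref{dimtwo}.

\medskip

For part (2), suppose first that $k$ is finite and separable over a rational function field $k_0(t)$. By Chevalley's theorem, $P$ is the stabilizer of a line in a representation $E$ of $U_m$ over $\F_p$. The $p$-group $P$ acts trivially on this line, so $P$ is also the stabilizer of a vector $x\in E(\F_p)$. Embed the unipotent group $E\rtimes U_m$ in some $U_n$ over $\F_p$. Conjugating $U_m$ by $tx\in E(k)$ gives the smooth connected $k$-subgroup
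\[H=\{(t(x-gx),g): g\in U_m\}\subset U_n.\]
Let $\F\subset k$ be a finite field. Since $t\notin\F$, a point of $H(k)$ lies in $U_n(\F)$ if and only if $g\in U_m(\F)$ and $gx=x$. Hence $H(k)\cap U_n(\F)\simeq P$, and Proposition \ref{cover} provides the required group.

In general, enlarge $k_0$ so that $k$ is finite over a rational function field $k_0(y)$. Its normal closure $k_1$ is separable over a finite purely inseparable extension of $k_0(y)$. That extension lies in $k_0'(t)$, with $k_0'/k_0$ finite and $t=y^{1/p^r}$. So $k'=k_1k_0'(t)$ is finite over $k$ and separable over $k_0'(t)$. Let $G'$ be the $k'$-group constructed above, and put $G=R_{k'/k}(G')$. This group is smooth and connected \cite[\S A.5]{CGP15}, and it is unipotent because it has $p$-power exponent. We have $G(k)\simeq P$. If $K/k$ is separable, $K\otimes_kk'$ is a product of fields separable over $k'$; hence $G$ has no rational curves. This proves (2).

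\medskip

From now on $k$ is a global field of characteristic $p$. For the ``if'' part of (3), it remains by (2) to realize $\Z/n$ with $n$ prime to $p$. We use a norm one torus. By Weil restriction, we may replace $k$ by a finite extension.

Choose distinct geometric points $x,y$ on the curve attached to $k$. The class of $x-y$ is divisible by $n$ in the Jacobian. After extending the constant field, we may thus assume that $\mu_n\subset k$, that $x$ and $y$ are rational, and that some $f\in k^\times$ has divisor $x-y+nD$. Let $L$ be the compositum of $k(f^{1/n})$ with the constant extension of degree $n$. Its Galois group is $\Delta\simeq(\Z/n)^2$. The decomposition group $\Delta_w$ equals $\Delta$ for $w=x,y$. All other places are unramified, so their decomposition groups are cyclic.

For $T=R^1_{L/k}(\Gm)$ we have $T(k)/R\simeq\hat H^{-1}(\Delta,L^\times)$ by \cite[Proposition 15]{CTS77}. Let $J_L$ be the id\`ele group. Class field theory identifies $\hat H^i(\Delta,J_L)\to\hat H^i(\Delta,J_L/L^\times)$ with the sum of corestrictions
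\[\bigoplus_w\hat H^{i-2}(\Delta_w,\Z)\to\hat H^{i-2}(\Delta,\Z).\]
This map is onto for all $i$, because $\Delta_x=\Delta$. So $\hat H^{-1}(\Delta,L^\times)$ is its kernel for $i=-1$. Since $\hat H^{-3}(\Delta_w,\Z)=\Lambda^2\Delta_w$, this is the kernel of the sum map $(\Z/n)^2\to\Z/n$. Hence $T(k)/R\simeq\Z/n$.

\medskip

The converse rests on the following consequence of known structure theorems.

\begin{lemma}\label{commutator}
Let $M$ be a pseudo-reductive $k$-group. The commutator of any two elements of $M(k)$ is $R$-trivial in $\mc DM$.
\end{lemma}

\begin{proof}
We first recall that $S(F)/R=1$ for every absolutely almost simple, simply connected group $S$ over a global function field $F$. If $S$ is isotropic, then $S(F)$ is generated by the points of unipotent radicals of parabolic subgroups \cite[Th\'eor\`eme 1.3]{Gil09}. In this case, moreover, every proper normal subgroup of $S(F)$ is finite, by Tits's simplicity theorem \cite{Tit64}. If $S$ is anisotropic, it is of type $A$ by \cite{Har75}. For $S=\on{SL}_1(D)$ we have $S(F)=[D^\times,D^\times]$ by \cite{Wan50}, and these commutators are $R$-trivial. For $S=\on{SU}(B,\sigma)$, the group $S(F)/R$ depends only on the Brauer class of $B$ by \cite{CM98}, so the isotropic case applies.

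Next we use the classification of Conrad, Gabber and Prasad; see \cite[Theorem 10.2.1]{CGP15} and \cite[\S2.3]{Con12}. It gives a presentation
\[M=(\widetilde M\rtimes C)/Z,\qquad\widetilde M=\prod_iR_{k_i/k}(M_i).\]
Here $C$ is commutative, $Z$ is central, the $k_i/k$ are finite, and $\widetilde M$ maps onto $\mc DM$. (We include the totally non-reduced direct factor in $\widetilde M$.) Each $M_i$ is absolutely almost simple and simply connected, or basic exotic, or basic non-reduced. In the last two cases $M_i$ is perfect, and $M_i(k_i)$ is isomorphic as an abstract group to some $S(F)$ as above, where $S$ is split or not of type $A$.

We claim that $M_i(k_i)/R=1$ for all $i$. The first case has been treated. In the other two, $M_i$ is generated by tori, hence unirational. So $RM_i(k_i)$ is an infinite normal subgroup of $S(F)$. As $S$ is isotropic, it is the whole group.

Thus $\widetilde M(k)/R=1$. Finally, the commutator morphism of $\widetilde M\rtimes C$ takes values in $\widetilde M$ and factors through $M\times M$. Every commutator in $M(k)$ therefore comes from $\widetilde M(k)$.
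\end{proof}

\begin{prop}\label{central}
For every linear $k$-group $G$, the quotient of $G(k)/R$ by its centre has $p$-power exponent.
\end{prop}

\begin{proof}
By Lemma \ref{reduce} we may assume that $G$ contains no $\Ga$. Its $k$-unipotent radical $U$ is then wound. Tori act trivially on wound unipotent groups \cite[Proposition B.4.4]{CGP15}, so $N=G_t$ centralizes $U$. Let $\overline N$ be the image of $N$ in the pseudo-reductive group $M=G/U$. The group $M/\overline N$ is unipotent and $\mc DM$ is perfect \cite[Proposition 1.2.6]{CGP15}, so $\mc DM\subset\overline N$. Fix a power $q$ of $p$ which kills both $U$ and $G/N$.

Let $s\in N(k)$ and $g\in G(k)$, and put $c=[s,g]=sgs^{-1}g^{-1}\in N(k)$. By Lemma \ref{commutator}, the image of $c$ in $\overline N$ is $R$-trivial. The kernel $N\cap U$ of $N\to\overline N$ is central and killed by $q$. Hence the morphisms $x\mapsto x^q$ and $x\mapsto[s,x]$ from $N$ to $N$ factor through morphisms of varieties $\overline N\to N$ preserving the identity. It follows that $c^q$ and $[s,c]$ are $R$-trivial. In $G(k)/R$, the class of $s$ thus commutes with that of $c$, and so $[s^q,g]=c^q=1$.

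We have shown that $s^q$ is central in $G(k)/R$ for all $s\in N(k)$. The $q$-th power of any element of $G(k)$ lies in $N(k)$, so all $q^2$-th powers are central.
\end{proof}

Suppose that $G(k)/R$ is finite. By Proposition \ref{central} it is a $p$-group modulo its centre. It is therefore nilpotent, and its Sylow subgroups at the primes other than $p$ are central. So it is the product of a $p$-group and a commutative group. This completes the proof of Theorem \ref{thmA}.

\section{Proof of Theorem \ref{thmB}}

The injectivity of $\iota_G$, and conditions (a) and (c), are unaffected if we replace $G$ by the group $G_0$ of Lemma \ref{reduce}. Lemma \ref{special} provides a left inverse to $\iota_{G_0}$. Hence $\iota_G$ is injective.

Assume (b), and let $K\supset k$ be separably closed. A smooth parametrization of $G$ has a dense open image $G'$ and is surjective onto $G'(K)$. So $G'(K)$ lies in one $R$-equivalence class. As $G(K)=G'(K)^{-1}G'(K)$, condition (c) holds.

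Assume that (b) fails. Take $\mf n\neq\mf g$ as in Lemma \ref{tangent}, and let $\omega\neq0$ be the form of Proposition \ref{forms}. Let $K$ be a separable closure of $k(G)$ and $\eta\in G(K)$ the generic point. Then $\eta^*\omega\neq0$, while $e^*\omega=0$. By Proposition \ref{forms}(2), condition (c) fails.

Under the same assumption, contract $g^*\omega$ with $d/du$ to obtain a map
\[\delta\colon G(\ku)\to(\mf g/\mf n)\otimes_k\ku.\]
It is invariant under left translation by $G(k)$. It is also constant on $R$-equivalence classes, since $\ku/k$ is separable. By smoothness, each $X\in\mf g\subset G(k[u]/(u^2))$ lifts to some $g_X\in G(k[[u]])$. The power series $\delta(g_X)$ has constant term $X$ modulo $\mf n$. So $\delta$ takes infinitely many values, and the image of $\iota_G$ has infinite index. In particular (a) fails.

We now know that (b) and (c) are equivalent and follow from (a). It remains to deduce (a) from (c), and for this we may assume $G=G_0$. Then $G(\ku)=G(k[[u]])$, so it suffices to show that every $g\in G(k[[u]])$ reducing to $e$ is $R$-trivial. By (b), there is a smooth morphism $f\colon V\to G$ with $V$ open in an affine space. After a translation, $f(y)=e$ for some $y\in V(k)$. Hensel's lemma gives $y'\in V(k[[u]])$ with $f(y')=g$. The line through $y$ and $y'$ then links $e$ to $g$.

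The last assertion of Theorem \ref{thmB} is Proposition \ref{insep}, and the proof is complete.

\begin{rmk}
For linear groups over an infinite field, separable unirationality descends along any separable extension $L/k$. Indeed, suppose that $G_L$ is separably unirational, and let $K$ be a separable closure of $L(G)$. Then $G(K)/R=1$ and $K/k$ is separable. If $G$ were not separably unirational, the pullback of $\omega$ to the generic point would be non-zero, even in $(\mf g/\mf n)\otimes\Omega_{K/L}$. This contradicts Proposition \ref{forms}(2). For the analogous statement about unirationality, see \cite[Lemme 2.1]{Sca21}, which reproves Achet's result for commutative groups, and \cite{Ros23}.
\end{rmk}

\end{document}
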